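\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{\textbf{Bi-Lipschitz invariants of isolated complete intersection singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Milnor numbers $\mu_0,\dots,\mu_n$ of the generic linear sections of an $n$-dimensional isolated complete intersection singularity control Whitney equisingularity. We ask which of their linear combinations are bi-Lipschitz invariants. We prove that $\mu_0-\mu_1+\cdots\pm\mu_{n-1}$ is always invariant, and that for odd $n$ its multiples are the only invariant combinations. In particular, the multiplicity of such a singularity is not an ambient bi-Lipschitz invariant in any odd dimension $n\geq 3$. For even $n$, the multiplicity is the only further candidate.
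\end{abstract}

\section{Introduction}\label{sec1}

Let $(X,0)\subset(\C^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\geq 1$. For $0\leq i\leq n$, let $X^{(i)}$ be its section by a generic linear subspace of codimension $n-i$, and let $\mu_i(X)$ be the Milnor number of the ICIS $X^{(i)}$. Thus $\mu_n$ is the Milnor number of $X$ and $\mu_0+1$ is its multiplicity. These numbers were introduced for hypersurfaces by Teissier. Their importance comes from the next result, due to Teissier \cite{Te} and Brian\c{c}on and Speder \cite{BS} in the hypersurface case.

\begin{theorem}{\rm(Gaffney \cite{Ga})}
A family of ICIS is Whitney equisingular if and only if $\mu_0,\dots,\mu_n$ are constant.
\end{theorem}

Two germs are \textit{bi-Lipschitz equivalent} if some homeomorphism between them is bi-Lipschitz for the Euclidean distance. The equivalence is \textit{ambient} if it extends to a bi-Lipschitz homeomorphism of $(\C^N,0)$. We do not require these maps to be subanalytic.

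For normal surfaces, Neumann and Pichon \cite{NP} showed that the bi-Lipschitz type determines the multiplicity and the geometry of a generic hyperplane section. The multiplicity of arbitrary surfaces is treated in \cite{BFS}. For hypersurfaces, the ambient bi-Lipschitz invariance of the multiplicity is the metric Zariski conjecture. Sampaio \cite{Sa2} recently proved it in $\C^4$, where a counterexample to the topological version has been announced \cite{OA}. For general germs of dimension at least three the multiplicity is not invariant, by work of Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV}; see also \cite{FJS}. The examples of \cite{BFSV} are cones over $\PP^1\times\PP^1$, and among such cones only the quadric is a complete intersection. Some cases of invariance of the Euler obstruction are obtained in \cite{ADS}.

Pichon \cite[Question 3]{Pi} asks which analytic invariants are Lipschitz invariants, and notes that little is known beyond surfaces. We consider this problem for Teissier's numbers, in a form modelled on Hirzebruch's problem for Chern numbers \cite{Ko}.

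\begin{question}\label{question}
Which linear combinations of $\mu_0,\dots,\mu_n$ are bi-Lipschitz invariants of ICIS of dimension $n$? In particular, are the multiplicity and the Milnor number invariant?
\end{question}

\begin{theorem}\label{main}
Let $n\geq1$ and $\nu=\sum_{i=0}^{n-1}(-1)^i\mu_i$.

\smallskip
\noindent (a) Bi-Lipschitz equivalent ICIS of dimension $n$ have the same $\nu$. If $n$ is even and both are homogeneous, they also have the same $\mu_0$.

\smallskip
\noindent (b) Let $\lambda$ be a linear combination of $\mu_0,\dots,\mu_n$ which is an ambient bi-Lipschitz invariant of homogeneous ICIS of dimension $n$. If $n$ is odd, $\lambda$ is a multiple of $\nu$. If $n$ is even, $\lambda$ is a combination of $\nu$ and $\mu_0$.
\end{theorem}

This answers Question \ref{question} completely for every odd $n$, for $n=2$ (together with \cite{NP,BFS}), and for homogeneous ICIS of any dimension. For even $n\geq4$ one point is left undecided: the invariance of the multiplicity of non-homogeneous ICIS. The examples behind (b) have large codimension, so they do not decide the metric Zariski conjecture.

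\section{Milnor numbers of generic sections}\label{sec2}

It is convenient to replace the $\mu_i$ by their partial alternating sums
\[
\nu_j=\mu_0-\mu_1+\cdots+(-1)^j\mu_j,\qquad 0\leq j\leq n .
\]
These span the same space of linear combinations, with $\nu_0=\mu_0$ and $\nu_{n-1}=\nu$.

\begin{definition}
A multidegree is a sequence $d=(d_1,\dots,d_k)$ of integers $d_i\geq2$. We put
\[
D(d)=d_1\cdots d_k,\qquad s_j(d)=\sum_{i=1}^k(d_i^{\,j}-1).
\]
We write $\chi_j(d)$ for the Euler characteristic of a smooth complete intersection $Y_j\subset\PP^{j+k}$ of dimension $j$ and multidegree $d$. The cone $X_d\subset\C^{n+k}$ over $Y_{n-1}$ is called a homogeneous ICIS, and $L_d$ denotes its intersection with the unit sphere.
\end{definition}

The section $X_d^{(j)}$ is again homogeneous of multidegree $d$, and its Milnor fibre is the complement of a smooth hyperplane section in some $Y_j$. Hence $1+(-1)^j\mu_j=\chi_j-\chi_{j-1}$, where $\chi_{-1}=0$. Summing, we get
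\begin{equation}\label{eq1}
\nu_j(X_d)=\chi_j(d)-j-1 .
\end{equation}
The usual formula for the top Chern class \cite[Chapter 5]{Di1} reads $\chi_j(d)=D(d)\,p_j(d)$, where $p_j(d)$ is the coefficient of $h^j$ in
\[
(1+h)^{j+1}Q_d(h),\qquad Q_d(h)=\prod_{i=1}^k\frac{1+h}{1+d_ih}.
\]
We write $p(d)=(p_1,\dots,p_n)\in\Z^n$ and $s(d)=(s_1,\dots,s_n)$, and we give weight $i$ to both $p_i$ and $s_i$.

\begin{lemma}\label{newton}
There is a polynomial bijection $S=(S_1,\dots,S_n):\Q^n\to\Q^n$ with integer coefficients such that $s(d)=S(p(d))$ for every $d$. The $j$-th components of $S$ and of $S^{-1}$ are polynomials of weighted degree at most $j$.
\end{lemma}

\begin{proof}
Write $Q_d=1+q_1h+q_2h^2+\cdots$. Then $p_j-q_j$ is an integer combination of $1,q_1,\dots,q_{j-1}$, so $q_j-p_j$ is an integer combination of $1,p_1,\dots,p_{j-1}$. Moreover
\[
hQ_d'/Q_d=\sum_{j\geq1}(-1)^js_jh^j .
\]
This expresses $s_j$ as an integer polynomial in $q_1,\dots,q_j$, and $q_j$ as a rational polynomial in $s_1,\dots,s_j$. Both are weighted homogeneous of degree $j$.
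\end{proof}

\section{Bi-Lipschitz equivalence of homogeneous ICIS}\label{sec3}

As in \cite{BFSV}, we obtain equivalences of cones from diffeomorphisms of their links.

\begin{lemma}\label{cone}
Let $X,X'\subset\C^N$ be $n$-dimensional complex cones, smooth outside the origin, with $N\geq 2n+1$. If their links are diffeomorphic, then $X$ and $X'$ are ambient bi-Lipschitz equivalent.
\end{lemma}

\begin{proof}
We have two embeddings of one closed $(2n-1)$-manifold in $S^{2N-1}$, and $2N-1\geq 2(2n-1)+2$. By Whitney's theorem they are isotopic. The isotopy extension theorem \cite[Chapter 8]{Hi} gives a diffeomorphism $\theta$ of the sphere taking one link onto the other. The map $x\mapsto |x|\,\theta(x/|x|)$ is bi-Lipschitz and takes $X$ onto $X'$.
\end{proof}

\begin{lemma}\label{homology}
Let $n\geq2$ and $b=|\chi_{n-1}(d)-n|$. Then $H_{n-1}(L_d;\Z)$ is $\Z^b$ if $n$ is odd, and $\Z^b\oplus\Z/D(d)$ if $n$ is even.
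\end{lemma}

\begin{proof}
Put $m=n-1$ and $Y=Y_m$, and let $h$ be the hyperplane class. By the Lefschetz theorem and duality, $H^*(Y;\Z)$ is torsion free, agrees additively with $H^*(\PP^m;\Z)$ outside degree $m$, and is generated by powers of $h$ below degree $m$. By duality $H_m(L_d)\cong H^{m+1}(L_d)$. The circle bundle $L_d\to Y$ gives an exact sequence
\[
H^{m-1}(Y)\xrightarrow{\,h\,}H^{m+1}(Y)\to H^{m+1}(L_d)\to H^m(Y)\xrightarrow{\,h\,}H^{m+2}(Y).
\]

If $m$ is even, then $H^{m+1}(Y)=0$ and the last arrow is a non-zero map to $\Z$. So $H^{m+1}(L_d)$ is free of rank $b_m(Y)-1=b$.

If $m$ is odd, then $H^{m+2}(Y)=0$ and $b_m(Y)=b$. Pairing with the generator $h^{(m-1)/2}$ of $H^{m-1}(Y)$ identifies $H^{m+1}(Y)$ with $\Z$, and the first arrow becomes multiplication by $D(d)$.
\end{proof}

To pass from homology to diffeomorphism type we use two classical results. Here a \textit{handlebody} is a $2n$-disc with $n$-handles attached. Such a manifold $W$ has an intersection form $I$ on $H=H_n(W;\Z)$, and a function $\beta:H\to\pi_{n-1}(SO_n)$ which records the normal bundles of embedded spheres.

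\begin{theorem}{\rm(Wall \cite{Wa})}\label{wall}
For $n\geq3$, a handlebody is determined up to oriented diffeomorphism by $(H,I,\beta)$, and orthogonal decompositions correspond to boundary connected sums. We have
\[
\beta(x+y)=\beta(x)+\beta(y)+I(x,y)\tau,
\]
where $\tau$ is the class of the tangent bundle of $S^n$.
\end{theorem}

If $W$ is parallelizable, $\beta$ takes values in the group generated by $\tau$. For odd $n$ this group has order at most two. For even $n$ we have $\beta(x)=\frac12 I(x,x)\tau$, and every even symmetric form occurs. If in addition $I$ is unimodular, $\partial W$ belongs to the group $bP_{2n}$ of homotopy spheres bounding parallelizable manifolds, which is finite \cite{KM}.

\begin{theorem}{\rm(see \cite[Theorem 1.3.1]{Ni})}\label{lattice}
Two non-degenerate even lattices with isomorphic discriminant quadratic forms become isomorphic after adding a suitable even unimodular lattice to each.
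\end{theorem}

\begin{proposition}\label{finite}
There is a number $c_n$, depending only on $n$, with the following property. Let $\mathcal D$ be a set of multidegrees on which $\chi_{n-1}$ is constant. If $n$ is even, assume also that $D$ is constant on $\mathcal D$ and is a power of $2$. Then the links $L_d$, $d\in\mathcal D$, have at most $c_n$ diffeomorphism types.
\end{proposition}

\begin{proof}
For $n=1$ the link consists of $\chi_0$ circles. For $n=2$ it is the circle bundle of Euler number $-D$ over the connected surface of Euler characteristic $\chi_1$. So $c_1=c_2=1$.

Let $n\geq3$. The compact Milnor fibre $W$ of $X_d$ has boundary $L_d$. It is parallelizable, since it has trivial normal bundle and non-empty boundary. By \cite{Ha}, $W$ is $(n-1)$-connected and $L_d$ is $(n-2)$-connected, so $W$ is a handlebody \cite{Sm}. The cokernel of $I:H\to H^*$ is $H_{n-1}(L_d)$. Write $H=H_0\oplus H_1$, where $H_0$ is the radical of $I$. By Lemma \ref{homology}, $H_0$ has rank $b$, which is constant on $\mathcal D$.

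Suppose that $n$ is odd. The cokernel is then free, so $H_1$ is unimodular. On $H_0$ the function $\beta$ is a homomorphism to a group of order at most two. Up to automorphisms of $H_0$ there are at most two such homomorphisms. By Theorem \ref{wall}, $L_d$ is the connected sum of one of two fixed manifolds with an element of $bP_{2n}$.

Suppose that $n$ is even and $D=2^a$. Then $H_1$ is an even lattice with discriminant group $\Z/2^a$. Its discriminant form is determined by its value $u/2^a\in\Q/2\Z$ on a generator, where $u$ is odd. Changing the generator multiplies $u$ by an arbitrary odd square, so there are at most four such forms. If $d$ and $d'$ give isomorphic forms, Theorems \ref{lattice} and \ref{wall} show that $L_d\#\Sigma\cong L_{d'}\#\Sigma'$ for some $\Sigma,\Sigma'\in bP_{2n}$.

In both cases $c_n=4\,|bP_{2n}|$ suffices.
\end{proof}

\begin{remark}\label{three}
{\rm For $n=3$ both $\pi_2(SO_3)$ and $bP_6$ vanish. Hence $\chi_2(d)$ determines $L_d$, as also follows from Smale's classification of simply connected spin $5$-manifolds.}
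\end{remark}

\section{Counterexamples to bi-Lipschitz invariance}\label{sec4}

We begin in low dimensions. In the two examples below, all cones are placed in $\C^{2n+1}$ by linear inclusions.

\begin{example}
{\rm Let $n=2$. The multidegrees $(6,6)$ and $(2,2,9)$ both have $D=36$ and $\chi_1=-288$, so they give the same circle bundle. By Lemma \ref{cone} the two surfaces are ambient bi-Lipschitz equivalent. However, $\chi_2$ equals $2088$ and $2376$ respectively, so their Milnor numbers differ.}
\end{example}

\begin{example}
{\rm Let $n=3$. The multidegrees $(4)$, $(2,3)$ and $(2,2,2)$ define K3 surfaces, so $\chi_2=24$ in each case. By Remark \ref{three} and Lemma \ref{cone}, the three cones are ambient bi-Lipschitz equivalent. Their multiplicities are $4$, $6$ and $8$.}
\end{example}

Table \ref{table} lists the values given by (\ref{eq1}).

\begin{table}[h]
\centering
\begin{tabular}{clrrrrr}
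\hline
$n$ & Multidegree & $\mu_0$ & $\mu_1$ & $\mu_2$ & $\mu_3$ & $\nu$\\
\hline\hline
$2$ & $(6,6)$ & $35$ & $325$ & $2375$ & & $-290$\\
$2$ & $(2,2,9)$ & $35$ & $325$ & $2663$ & & $-290$\\
\hline
$3$ & $(4)$ & $3$ & $9$ & $27$ & $81$ & $21$\\
$3$ & $(2,3)$ & $5$ & $13$ & $29$ & $61$ & $21$\\
$3$ & $(2,2,2)$ & $7$ & $17$ & $31$ & $49$ & $21$\\
\hline
\end{tabular}
\caption{Two ambient bi-Lipschitz classes of homogeneous ICIS}\label{table}
\end{table}

For general $n$ we need a supply of multidegrees. Libgober and Wood \cite{LW} used a counting argument to find many multidegrees with equal products and equal power sums. We must instead prescribe different values of these quantities, and the next lemma does so by digit expansions.

\begin{lemma}\label{digits}
There are positive integers $M$ and $C$, depending only on $n$, such that for every integer $T\geq1$ there is a multidegree $d^*$ with the following properties.

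\smallskip
\noindent (a) Its length is at least $n+1$, $D(d^*)$ is a power of $2$, and $s_j(d^*)\leq C\,2^{jT}$ for $1\leq j\leq n$.

\smallskip
\noindent (b) For every $b\in\Z^n$ with $|b_j|<2^{jT}$ for all $j$, there is a multidegree $d$ with the same length and product as $d^*$ and with $s(d)=s(d^*)+Mb$.
\end{lemma}

\begin{proof}
To a polynomial $R(z)=\sum_{m\geq1}e_mz^m$ with non-negative integer coefficients we associate the multidegree in which $2^m$ occurs $e_m$ times. It has length $R(1)$ and product $2^{R'(1)}$, and $s_j=R(2^j)-R(1)$. For $1\leq j\leq n$ put
\[
G_j(z)=z(z-1)^2\prod_{1\leq i\leq n,\ i\neq j}(z-2^i),\qquad M=\prod_{j=1}^n|G_j(2^j)|,\qquad F_j=\frac{M}{G_j(2^j)}\,G_j .
\]
Then $F_j\in\Z[z]$ involves only $z,\dots,z^{n+2}$. It satisfies $F_j(1)=F_j'(1)=0$ and $F_j(2^i)=M\delta_{ij}$ for $1\leq i\leq n$. Let $\|F_j\|$ be the sum of the absolute values of its coefficients, and put $K=\sum_j2^j\|F_j\|$. The multidegree $d^*$ associated to
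\[
R^*(z)=K\,(z+z^2+\cdots+z^{T+n+1})
\]
satisfies (a), with $C=2K\,2^{n(n+1)}$.

Given $b$, expand $|b_j|$ in base $2^j$. This gives $b_j=B_j(2^j)$, where $B_j\in\Z[z]$ has degree less than $T$ and coefficients of absolute value less than $2^j$. The polynomial $\sum_jB_jF_j$ involves only $z,\dots,z^{T+n+1}$, with coefficients of absolute value at most $K$. Therefore $R=R^*+\sum_jB_jF_j$ has non-negative coefficients. It has the same value and derivative at $1$ as $R^*$, and $R(2^j)=R^*(2^j)+Mb_j$. This proves (b).
\end{proof}

\begin{proposition}\label{numbers}
Let $0\leq j\leq n$ and $r\geq2$. There are $r$ multidegrees of a common length $k\geq n+1$ on which $\chi_j$ takes distinct values, while $\chi_i$ is constant for every $i\neq j$, $0\leq i\leq n$. If $j\neq0$, their common product is a power of $2$.
\end{proposition}

\begin{proof}
Take $d^*$ as in Lemma \ref{digits}, with $T$ to be chosen last, and put $D^*=D(d^*)$ and $p^*=p(d^*)$. By Lemma \ref{newton} there is $C'>0$, depending only on $n$, with $|p^*_i|\leq C'2^{iT}$. Since $S_i$ has weighted degree at most $i$, there is also $\varepsilon>0$, depending only on $n$, such that the inequalities
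\begin{equation}\label{eq2}
|p_i-p_i^*|\leq\varepsilon\,2^{iT}\qquad(1\leq i\leq n)
\end{equation}
imply $|S_i(p)-S_i(p^*)|\leq\frac12\,2^{iT}$ for all $i$.

\smallskip
\noindent\textit{Claim. Let $p\in\Z^n$ satisfy {\rm(\ref{eq2})} and $p\equiv p^*\pmod M$. Let $a\equiv1\pmod M$, with $1\leq a\leq2^{T-1}$. Then some multidegree $d$ has $D(d)=aD^*$ and $p(d)=p$.}

\smallskip
Indeed, $S$ has integer coefficients, so the numbers
\[
b_i=\frac{S_i(p)-S_i(p^*)-(a^i-1)}{M}
\]
are integers, and $|b_i|<2^{iT}$. Take the multidegree given by Lemma \ref{digits}(b), and append the entry $a$ if $a>1$. The result $d$ has product $aD^*$ and $s(d)=S(p)$. As $S$ is injective, $p(d)=p$. This proves the claim.

\smallskip
\noindent\textit{Case $j\geq1$.} For $u=1,\dots,r$, let $p^u$ be obtained from $p^*$ by adding $uM$ to the $j$-th coordinate. For large $T$ the claim applies to each $p^u$, with $a=1$. The resulting multidegrees have the same length, and $\chi_0=D^*$, $\chi_i=D^*p_i^u$, as required.

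\smallskip
\noindent\textit{Case $j=0$.} Choose integers $1<a_1<\cdots<a_r$, all congruent to $1$ modulo $M$, with
\[
1-a_1/a_r\leq\varepsilon/(2C').
\]
They do not depend on $T$. Put $A=a_1\cdots a_r$. Choose $c\in\Z^n$ with $c\equiv p^*\pmod M$ and $|(A/a_1)c_i-p_i^*|\leq AM$, and set $p^u=(A/a_u)\,c$. Then $p^u\equiv p^*\pmod M$, and for large $T$
\[
|p^u_i-p^*_i|\leq(1-a_1/a_u)\,|p_i^*|+AM\leq\varepsilon\,2^{iT}.
\]
For large $T$ the claim therefore applies to each pair $(p^u,a_u)$. It gives multidegrees of equal length with $\chi_0=a_uD^*$ and
\[
\chi_i=a_uD^*p_i^u=AD^*c_i\qquad(1\leq i\leq n),
\]
which does not depend on $u$.
\end{proof}

\begin{theorem}\label{counter}
Let $r\geq2$ and $0\leq j\leq n$. Assume that $j\neq n-1$, and that $j\neq0$ if $n$ is even. For some $N$ there are $r$ ambient bi-Lipschitz equivalent homogeneous ICIS in $\C^N$, of dimension $n$ and embedding dimension $N$, on which $\nu_j$ takes distinct values while every other $\nu_i$ is constant.
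\end{theorem}

\begin{proof}
Apply Proposition \ref{numbers} with $rc_n$ in place of $r$. By the assumptions on $j$, the resulting set satisfies the hypotheses of Proposition \ref{finite}. Hence $r$ of the links are diffeomorphic. Their cones lie in $\C^N$ with $N=n+k\geq2n+1$, and are defined by equations of degree at least two. The result follows from Lemma \ref{cone} and (\ref{eq1}).
\end{proof}

\begin{corollary}
(a) For every odd $n\geq3$ and every $r$, there are $r$ ambient bi-Lipschitz equivalent ICIS of dimension $n$ with distinct multiplicities and with the same $\mu_2,\dots,\mu_n$.

\smallskip
\noindent (b) For every $n\geq3$, none of $\mu_1,\dots,\mu_n$ is an ambient bi-Lipschitz invariant of ICIS of dimension $n$. Neither is the local Euler obstruction.
\end{corollary}

\begin{proof}
We have $\mu_i=(-1)^i(\nu_i-\nu_{i-1})$ for $i\geq1$. For (a), take $j=0$ in Theorem \ref{counter}. For (b), note that when $n\geq3$ at least one of $i-1$ and $i$ is an allowed value of $j$. The Euler obstruction of an isolated singularity is the Euler characteristic of its complex link, here $1+(-1)^{n-1}\mu_{n-1}$.
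\end{proof}

\section{A formula for the alternating sum}\label{sec5}

From now on $(X,0)\subset(\C^N,0)$ is an arbitrary ICIS of dimension $n$. We express $\nu(X)$ as an integral over its projectivized tangent cone.

Fix a representative of $X$ in a small ball and put $X_t=t^{-1}X$ for $t\neq0$. Let $\mathcal X$ be the closure of $\{(v,t):t\neq0,\ v\in X_t\}$. The fibre of $t:\mathcal X\to\C$ over $0$ is the tangent cone $C(X)$.

\begin{definition}
For $v\in C(X)\setminus\{0\}$, let $\alpha_X(v)$ be the Euler characteristic of the Milnor fibre of $t:\mathcal X\to\C$ at $(v,0)$, that is,
\[
\alpha_X(v)=\chi\big(X_t\cap B(v,\eta)\big),\qquad 0<t\ll\eta\ll1 .
\]
Outside $C(X)$ we put $\alpha_X=0$.
\end{definition}

This is the stalkwise Euler characteristic of Verdier's specialization \cite{Ve} of the constant sheaf. We compute it with A'Campo's formula in the following form.

\begin{theorem}{\rm(\cite{AC}; see \cite[Section 6.1]{Di2} for singular $Z$)}\label{acampo}
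Let $g:Z\to\C$ be holomorphic, and let $\pi:\widetilde Z\to Z$ be proper and an isomorphism over $\{g\neq0\}$, with $\widetilde Z$ smooth. Suppose that the divisor $\sum m_iE_i$ of $g\circ\pi$ has simple normal crossings. Then the Milnor fibre of $g$ at $z\in g^{-1}(0)$ has Euler characteristic
\[
\sum_i m_i\,\chi\big(E_i^\circ\cap\pi^{-1}(z)\big),\qquad\text{where } E_i^\circ=E_i\setminus\bigcup_{l\neq i}E_l .
\]
\end{theorem}

\begin{proposition}\label{integral}
The function $\alpha_X$ is the pull-back of a constructible function on $\PP^{N-1}$, and
\[
\int_{\PP^{N-1}}\alpha_X\,d\chi=n+\nu(X).
\]
\end{proposition}

\begin{proof}
Let $\pi:\widetilde X\to X$ be a projective resolution which is an isomorphism over $X\setminus\{0\}$, and such that the maximal ideal defines a simple normal crossing divisor $\sum m_iE_i$ on $\widetilde X$. The map $y\mapsto[\pi(y)]$ extends to a morphism $\gamma:\widetilde X\to\PP^{N-1}$. We show that both sides of the formula equal $\sum_i m_i\chi(E_i^\circ)$.

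Consider the $\C^*$-bundle $\{(y,v):v\neq0,\ \gamma(y)=[v]\}$ over $\widetilde X$. On it we have $\pi(y)=tv$ for a holomorphic function $t$, whose divisor is the pull-back of $\sum m_iE_i$. The map $(y,v)\mapsto(v,t)$ to $\mathcal X$ is proper over a neighbourhood of each point $(v,0)$ with $v\neq0$, and is an isomorphism where $t\neq0$. By Theorem \ref{acampo},
\[
\alpha_X(v)=\sum_i m_i\,\chi\big(E_i^\circ\cap\gamma^{-1}([v])\big).
\]
This is a constructible function of $[v]$, with integral $\sum_i m_i\chi(E_i^\circ)$.

Next choose generic linear coordinates $z_1,\dots,z_N$, and put $\widetilde X_j=\gamma^{-1}\{z_1=\cdots=z_j=0\}$ for $0\leq j\leq n$. By Bertini's theorem, near $\pi^{-1}(0)$ each $\widetilde X_j$ is smooth and transverse to all intersections of the $E_i$. In particular $\widetilde X_n$ misses $\pi^{-1}(0)$. For $j<n$ the map $\widetilde X_j\to X^{(n-j)}$ is proper and an isomorphism outside the origin. The divisor of $z_{j+1}\circ\pi$ on $\widetilde X_j$ is
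\[
\widetilde X_{j+1}+\sum_i m_i\,(E_i\cap\widetilde X_j),
\]
and it has simple normal crossings. The Milnor fibre of $z_{j+1}$ on $X^{(n-j)}$ is the Milnor fibre of the ICIS $X^{(n-j-1)}$. Theorem \ref{acampo} thus gives
\[
1+(-1)^{n-j-1}\mu_{n-j-1}=\sum_i m_i\,\chi\big(E_i^\circ\cap(\widetilde X_j\setminus\widetilde X_{j+1})\big).
\]
Summing over $j=0,\dots,n-1$, we obtain $n+\nu(X)=\sum_i m_i\chi(E_i^\circ)$.
\end{proof}

\section{A combination which is invariant}\label{sec6}

We now show that the integral in Proposition \ref{integral} depends only on the bi-Lipschitz type. This takes two lemmas. In the first, the map between tangent cones is the one constructed by Sampaio \cite{Sa1}. At generic points of the cone $\alpha_X$ is the relative multiplicity, whose invariance is proved in \cite{FS}.

\begin{lemma}\label{tangent}
If the ICIS $(X,0)$ and $(X',0)$ are bi-Lipschitz equivalent, there is a homeomorphism $\Phi:C(X)\setminus\{0\}\to C(X')\setminus\{0\}$ with $\alpha_{X'}\circ\Phi=\alpha_X$.
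\end{lemma}

\begin{proof}
By Kirszbraun's theorem, the equivalence and its inverse extend to $K$-Lipschitz maps $\varphi$ and $\psi$ between the ambient spaces, for some $K\geq1$. Put $\varphi_t(x)=t^{-1}\varphi(tx)$, and define $\psi_t$ likewise. By the Arzel\`a--Ascoli theorem, $\varphi_t$ and $\psi_t$ converge locally uniformly along some sequence $t\to0^+$ to maps $\Phi$ and $\Psi$ fixing the origin. Below, $t$ runs through this sequence.

The function $t:\mathcal X\to\C$ is open, so $C(X)$ is exactly the set of limits of sequences $x_t\in X_t$. The same holds for $X'$. It follows that $\Phi$ and $\Psi$ restrict to inverse homeomorphisms between $C(X)$ and $C(X')$.

Fix $v\in C(X)\setminus\{0\}$ and put
\[
U_t(\eta)=X_t\cap B(v,\eta),\qquad U_t'(\eta)=X_t'\cap B(\Phi(v),\eta).
\]
By the Milnor--L\^e fibration theorem \cite{Le} there is $\eta_0>0$ with the following property. For $0<\eta'<\eta''\leq\eta_0$ and all sufficiently small $t$, the inclusions $U_t(\eta')\subset U_t(\eta'')$ and $U'_t(\eta')\subset U'_t(\eta'')$ are homotopy equivalences between representatives of the Milnor fibres.

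Take $\eta=\eta_0/(8K^3)$. Since $\varphi_t(v)\to\Phi(v)$ and $\psi_t(\Phi(v))\to v$, for small $t$ we have maps
\[
U_t(\eta)\xrightarrow{\varphi_t}U_t'(2K\eta)\xrightarrow{\psi_t}U_t(4K^2\eta)\xrightarrow{\varphi_t}U_t'(8K^3\eta).
\]
The composite of any two consecutive maps is one of the inclusions above. So the middle map is both surjective and injective on homology, and $\alpha_{X'}(\Phi(v))=\alpha_X(v)$.
\end{proof}

The map $\Phi$ need not send complex lines to complex lines, so it need not descend to projective space. The next lemma overcomes this. For the characteristic function of a hypersurface cone under ambient homeomorphisms, compare \cite[Proposition 2.6]{Sa2} and the result of Fernandes, Jelonek and Sampaio quoted there.

\begin{lemma}\label{euler}
Let $V$ and $V'$ be complex algebraic cones with their vertices removed, and let $\Phi:V\to V'$ be a homeomorphism. Let $\alpha$ and $\alpha'$ be pull-backs of constructible functions on the projectivizations $\PP V$ and $\PP V'$. If $\alpha=\alpha'\circ\Phi$, then
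\[
\int_{\PP V}\alpha\,d\chi=\int_{\PP V'}\alpha'\,d\chi .
\]
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be the closures of $\{\alpha\neq0\}$ and $\{\alpha'\neq0\}$, so that $\Phi(Z)=Z'$. We use induction on $\dim Z$, the case $Z=\emptyset$ being trivial.

Let $W$ be an irreducible component of $Z$. Homeomorphisms of complex analytic sets preserve irreducible components \cite[Lemma A.8]{GL}, so $W'=\Phi(W)$ is a component of $Z'$. The generic value $c_W$ of $\alpha$ on $W$ equals that of $\alpha'$ on $W'$, because two dense open subsets of $W$ meet.

Let $\iota_W(x)$ be the Euler characteristic of the stalk at $x$ of the rational intersection complex of $W$. We normalize it to be $1$ at smooth points and extend it by zero to $V$. It is the pull-back of the corresponding function on $\PP W$, and
\[
\int_{\PP V}\iota_W\,d\chi=\sum_i(-1)^i\dim IH^i(\PP W).
\]
By the topological invariance of the intersection complex \cite{GM}, we have $\iota_W=\iota_{W'}\circ\Phi$ and $IH^*(W)\cong IH^*(W')$.

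Put $e=\dim\PP W$. By the hard Lefschetz theorem \cite{BBD}, the map $IH^i(\PP W)\to IH^{i+2}(\PP W)$ given by the hyperplane class is injective for $i\leq e-1$. The Gysin sequence of the $\C^*$-bundle $W\to\PP W$ therefore gives
\[
\dim IH^i(W)=\dim IH^i(\PP W)-\dim IH^{i-2}(\PP W)\qquad(i\leq e).
\]
So $IH^*(W)$ determines $\dim IH^i(\PP W)$ for $i\leq e$, and by Poincar\'e duality for all $i$. Hence $\iota_W$ and $\iota_{W'}$ have the same integral.

Finally, the functions $\alpha-\sum_Wc_W\iota_W$ and $\alpha'-\sum_Wc_W\iota_{W'}$ correspond under $\Phi$ and are supported in smaller dimension. By induction they have the same integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $X$ and $X'$ be bi-Lipschitz equivalent. By Lemmas \ref{tangent} and \ref{euler}, the functions $\alpha_X$ and $\alpha_{X'}$ have the same integral. Proposition \ref{integral} then gives $\nu(X)=\nu(X')$.

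If $n$ is even and $X=X_d$, Lemma \ref{homology} shows that $\mu_0+1=D(d)$ is the order of the torsion subgroup of
\[
H_n(X,X\setminus\{0\};\Z)\cong H_{n-1}(L_d;\Z).
\]
This is a topological invariant of the germ. The same use of torsion appears for surfaces in \cite{BFS}.

(b) Write $\lambda=\sum_{j=0}^n\lambda_j\nu_j$. Suppose that $\lambda_j\neq0$ for some $j$ allowed in Theorem \ref{counter}. Then $\lambda$ takes distinct values on the equivalent germs given by that theorem, a contradiction. So only $\lambda_{n-1}$, and $\lambda_0$ when $n$ is even, can be non-zero.
\end{proof}

\end{document}
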